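# Nonlinearly stable bouncing cosmologies from ADM RG flows on arbitrary spatial topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Asymptotically Safe Gravity, tying the renormalization group (RG) scale to the spatial Laplacian produces bouncing and emergent universes, so far only in minisuperspace. We extend this model to a field theory without symmetry assumptions, using Weyl's law to relate the cutoff to the volume of the slices. The Dirac algorithm terminates with spatial diffeomorphisms intact and two local gravitational degrees of freedom. We prove that the known radiation bounces are globally nonlinearly stable on every compact space form other than the round sphere: perturbed solutions bounce once, have bounded curvature, and are causally geodesically complete in both time directions. If the fixed point satisfies $\lambda_*<-G_0\Lambda_0/g_*$, open sets of such solutions exist on every closed three-manifold, for a sufficiently high cutoff mode. If it does not, no manifold with non-positive Yamabe invariant bounces. We also find the exact stability threshold for density perturbations of the emergent universe.

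## I. Introduction

The singularity theorems [1] leave General Relativity little room for a complete cosmological history. With a positive cosmological constant, the bounce of de Sitter space is nonlinearly stable [2], but it relies on positive spatial curvature. Asymptotically de Sitter universes of negative Yamabe type that obey the energy conditions are past incomplete [3].

Modified gravity allows spatially flat bounces. The difficulty is to show that they survive the inhomogeneities that grow during contraction, and the best results we know of are perturbative. The cuscuton bounce [4] has been followed to cubic order in the action [5]. For a recent complete vector bounce, linear perturbations are bounded at each nonzero wavenumber [6]. The other standard alternative, an emergent universe starting from a static state [7], raises the same question.

Asymptotic Safety [8] supplies running couplings governed by a fixed point $(g_*,\lambda_*)$. In its Arnowitt-Deser-Misner (ADM) formulation the RG scale is built from the spatial Laplacian [9], and Standard Model matter gives $\lambda_*<0$ [10]. Bonanno, Gionti and Platania [11] used this scale setting on Friedmann-Lemaître-Robertson-Walker (FLRW) metrics. They found bouncing and emergent solutions for every spatial curvature $K$, with the existence condition

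$$\lambda_*-3K<-G_0\Lambda_0/g_* ,\tag{1}$$

and left open the extension beyond minisuperspace. Gionti [12] treated the couplings as external fields and obtained a closed constraint algebra only in Gaussian normal coordinates, losing spatial diffeomorphisms. Kanai [13] recently found that closure severely restricts the foliation. A different improvement, through the matter action, has been studied on FLRW backgrounds and their linear perturbations [14].

In this work we let the cutoff be a functional of the spatial metric and vary it with the other fields. We obtain a consistent field theory, prove that its Cauchy problem is well posed near the relevant data, and control its solutions for all time. Condition (1) turns out to be a topological criterion, valid for arbitrary inhomogeneous geometries. To our knowledge this is the first proof of global nonlinear stability of a complete bounce with flat or hyperbolic slices.

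Several ingredients are borrowed. Constant mean curvature (CMC) slicing arises as a constraint in the $\lambda$-$R$ model [15] and for the cuscuton [16], to which our theory is closely related. Volume-dependent actions appear in [17]. We combine an elliptic lapse [18] with the evolution of the contracted connection as an independent variable [19]. The link between the CMC Hamiltonian constraint and the Yamabe invariant goes back to Fischer and Moncrief [20].

Section II defines the action. Section III analyzes the constraints and the Cauchy problem. Section IV derives the cosmological results, and Sect. V concludes.

## II. RG-improved action

Let spacetime be foliated by copies of a closed connected three-manifold $\Sigma$, with physical metric $g$ and a radiation fluid. We use the running adopted in [11],

$$G_k=\frac{G_0}{1+G_0k^2/g_*},\qquad \Lambda_k=\Lambda_0+\lambda_*k^2,\qquad G_0,\Lambda_0,g_*>0 .$$

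By Weyl's law, the $j$-th Laplace eigenvalue of a slice of volume $V$ is asymptotically $(6\pi^2j/V)^{2/3}$, whatever its shape. We therefore define

$$k=\xi/a,\qquad a=(V/v)^{1/3},\tag{2}$$

where $v$ is a reference volume and $\xi^3v=6\pi^2j$. Any $\xi>0$ is allowed, and Ref. [11] has $\xi=1$. We set $8\pi G_0=1$ and write

$$\ell^2=\xi^2G_0/g_*,\qquad \lambda=\xi^2\lambda_*,\qquad f=G_0/G_k=1+\ell^2/a^2 .$$

Let $\tilde g=fg$ have lapse $\alpha$, spatial metric $q_{ij}$, shear $\sigma_{ij}$ and expansion $\theta$. Its slices have volume $vb^3$, with $b^2=a^2+\ell^2$. The radiation action $S_m$ is Weyl invariant. Up to boundary terms, the improved Einstein-Hilbert action $\frac12\int\sqrt{-g}\,f\,({}^{(4)}R-2\Lambda_k)$ equals

$$\frac12\int dt\,d^3x\,\alpha\sqrt q\left[\sigma_{ij}\sigma^{ij}-\frac23\theta^2+R-\frac{2\Lambda_k}{f}+\frac{6\ell^4}{a^4}\Big(\frac{\dot b}{\alpha b}\Big)^2\right].$$

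The last term is generated by the running of $G$. In it we replace the expansion rate $\dot b/(\alpha b)$ by its local value $\theta/3$. This changes nothing for spatially homogeneous metrics. For other metrics it is a choice, and together with (2) it defines the theory:

$$S=\frac12\int dt\,d^3x\,\alpha\sqrt q\left[\sigma_{ij}\sigma^{ij}-\frac23Z(b)\theta^2+R-2U(b)\right]+S_m ,\tag{3}$$

$$Z=1-\frac{\ell^4}{a^4},\qquad U=\Lambda_0+\frac{\lambda-\Lambda_0\ell^2}{b^2}.$$

On FLRW metrics with physical density $m/a^4$, the lapse variation gives, in cosmic time,

$$(1+\eta)\,\dot a^2+K=\frac13\Big(\Lambda_0a^2+\lambda+\frac m{b^2}\Big),\qquad \eta=-\frac{2\ell^2}{b^2}.\tag{4}$$

For $\xi=1$ this is the Friedmann equation of [11]. Throughout we work in the domain $a>\ell$, or $b^2>2\ell^2$. There $\eta>-1$ and $0<Z<1$, and this is the branch connected to large universes.

## III. Constraint analysis

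### A. The constraint algebra

The momentum is $\pi^{ij}=\frac12\sqrt q\,(\sigma^{ij}-\frac23Z\theta q^{ij})$, so that $p\equiv\pi^i{}_i/\sqrt q=-Z\theta$. Lapse and shift are multipliers. The shift imposes the usual momentum constraint $\mathcal H_i$, which generates spatial diffeomorphisms and is first class because $b$ is invariant. The lapse imposes

$$\mathcal H=\sqrt q\left[\tfrac12\sigma^2-\tfrac12R+\rho-E\right]\approx0,\qquad E\equiv\frac{p^2}{3Z}-U,$$

where $\rho$ is the matter energy density in the frame $\tilde g$.

Let $\langle\cdot\rangle$ denote the volume average, and put $\omega=U_b+\frac13Z_b\theta^2$, where the subscript means $\partial_b$. The bracket of two smeared constraints $\mathcal H[\alpha]=\int\alpha\mathcal H$ has two parts.

At fixed $b$, only the variation of $R$ and the standard matter terms survive antisymmetrization. The gravitational part is $\int\sqrt q\,(\mu D^i\alpha-\alpha D^i\mu)(D^j\sigma_{ij}-\frac23D_i\theta)$. The dependence on $b$ contributes through $\partial_b\mathcal H=\sqrt q\,\omega$ and $\{b,\mathcal H[\mu]\}=\frac b3\langle\mu\theta\rangle$. Altogether,

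$$\{\mathcal H[\alpha],\mathcal H[\mu]\}=\int(\alpha D^i\mu-\mu D^i\alpha)\Big(\mathcal H_i+\tfrac23(1-Z)\sqrt q\,D_i\theta\Big)+\frac{vb^4}3\Big(\langle\alpha\omega\rangle\langle\mu\theta\rangle-\langle\mu\omega\rangle\langle\alpha\theta\rangle\Big).\tag{5}$$

Evolution with a lapse $\alpha>0$ preserves $\mathcal H$ if and only if (5) vanishes for all $\mu$. This holds whenever $\theta$ is constant on the slice.

There is also a converse. Normalize $\langle\alpha\rangle=1$, and put $\bar\theta=\langle\alpha\theta\rangle$ and $\varsigma^2=\langle\alpha(\theta-\bar\theta)^2\rangle$. The choice $\mu=\alpha\theta$ gives

$$0=2(1-Z)\langle\alpha^2|D\theta|^2\rangle+b\Big[U_b\varsigma^2+\tfrac13Z_b\big(\varsigma^4-\bar\theta\langle\alpha\theta(\theta-\bar\theta)^2\rangle\big)\Big].$$

Since $Z_b>0$, the square bracket is at least $(U_b-\frac13Z_b\max\theta^2)\varsigma^2$. Hence CMC slicing is forced in the open region

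$$Z_b\max\theta^2<3U_b .\tag{6}$$

From now on "solution" means a solution on the CMC branch. We check below that our bounces satisfy (6) when $\lambda\le-\Lambda_0\ell^2$.

It remains to preserve the CMC condition. The trace $\pi^i{}_i$ generates rescalings $\delta q_{ij}=\epsilon q_{ij}$, under which $\delta R=-\epsilon R-2\Delta\epsilon$ and $\delta(\sqrt q\rho)=-\frac12\epsilon\sqrt q\rho$. For zero shift this yields

$$\begin{aligned}\dot p&=-\Delta\alpha+\alpha\left(\tfrac34\sigma^2+\tfrac14R+\tfrac12\rho+\tfrac32E\right)-\tfrac12b\langle\alpha\omega\rangle\\ &\approx L\alpha-\tfrac12b\langle\alpha\omega\rangle,\qquad L=-\Delta+E+\sigma^2+\rho .\end{aligned}\tag{7}$$

Thus $L\alpha$ must be spatially constant. Where $L$, projected on functions of zero mean, is invertible, this fixes $\alpha$ up to normalization and the Dirac algorithm stops.

The constraints $\mathcal H$ and $p-\langle p\rangle$ are then second class, except for one global generator of time reparametrizations. The gravitational phase space has $12-6-2=4$ dimensions per point, as in General Relativity.

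### B. Evolution equations

The terms by which $\mathcal H$ differs from its Einstein form depend only on $\sqrt q$ and $\pi^i{}_i$. Both commute with the trace-free part of $\pi^i{}_j$, so the shear obeys its usual equation. Moreover, (7) and $\dot b=\frac13b\theta\langle\alpha\rangle$ give $\dot E=-\frac23\theta L\alpha$.

We choose zero shift and a conformal time $\tau$, denoted by a prime, such that

$$g=a^2\bar g,\qquad \bar g=-N^2d\tau^2+h,\qquad \langle N\rangle=1,\qquad \mathrm{Vol}(h)=v .$$

Define

$$A^i{}_j=b\sigma^i{}_j,\quad e=b^2E,\quad \Theta=b'/b,\quad \varphi=\Theta(N-1),\quad y=\sqrt{3Z}\,\Theta .$$

Let $\varepsilon$, $J_i$ and $S_{ij}$ be the energy density, momentum density and stress of the fluid with respect to $\bar g$. From here on $D$, $\Delta$ and $R_{ij}$ refer to $h$, and TF denotes the trace-free part. Hamilton's equations become

$$h_{ij}'=2NA_{ij}+2\varphi h_{ij},\tag{8}$$

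$$(A^i{}_j)'=-(2\Theta+3\varphi)A^i{}_j+\left[D^iD_jN-NR^i{}_j+b^{-2}NS^i{}_j\right]^{\rm TF},\tag{9}$$

$$\varepsilon'=-4\varphi\varepsilon-NA^{ij}S_{ij}-N^{-1}D_i(N^2J^i),\qquad J_i'=-3\varphi J_i-D_j(NS^j{}_i)-\varepsilon D_iN,\tag{10}$$

$$\left(-\Delta+e+|A|^2+b^{-2}\varepsilon\right)N=e+P,\tag{11}$$

$$b'=b\Theta,\qquad e'=-2\Theta P,\qquad y'=\frac{\Lambda_0b^2-P}{\sqrt{3Z}} .\tag{12}$$

Here $P$ is spatially constant, and averaging (11) gives $P=\langle N(|A|^2+b^{-2}\varepsilon)\rangle\ge0$. The equation for $y$ is (7) with $p=-3Z\Theta/b$. The constraints are

$$\mathcal C\equiv|A|^2-R+2b^{-2}\varepsilon-2e=0,\qquad \mathcal M_i\equiv D_jA^j{}_i+b^{-2}J_i=0,\qquad y^2=\Lambda_0a^2+\lambda+e .\tag{13}$$

The last of these is an exact Friedmann equation, valid without symmetry. The running enters the evolution only through the function $b(\tau)$.

### C. The Cauchy problem

Fix $m>0$, a lower bound $b\ge b_->0$, and an integer $s\ge4$. Fix also a smooth metric $\mathring h$ of volume $v$ and constant scalar curvature $6K$, whose first nonzero Laplace eigenvalue obeys

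$$\nu_1>3K .\tag{14}$$

This is automatic for $K\le0$. By the Lichnerowicz-Obata theorem it also holds for all spherical space forms except $S^3$ itself.

Let $\mathring\nabla$ be the connection of $\mathring h$, let $\|\cdot\|$ be its Sobolev $H^s$ norm, and put $r=\|[\mathring R_{ij}]^{\rm TF}\|$. In this subsection the constants $C$ depend only on $\mathring h,m,s,b_-$. They do not depend on $\xi$ or on the couplings.

**Reduction.** Let $\Gamma^k_{ij}$ be the difference of the connections of $h$ and $\mathring h$, and $\Gamma^k=h^{ij}\Gamma^k_{ij}$. Then

$$R_{ij}=-\tfrac12h^{kl}\mathring\nabla_k\mathring\nabla_lh_{ij}+D_{(i}\Gamma_{j)}+(\text{terms in }h,\mathring\nabla h).$$

In (9) we replace this $\Gamma_j$ by an independent field $W_j$, evolved by

$$(W^k)'=-2Nb^{-2}J^k+2A^{jk}D_jN-D^k\varphi-2(NA^{ij}+\varphi h^{ij})\Gamma^k_{ij}.\tag{15}$$

By (8), $(\Gamma^k)'$ is the same expression with $D_jA^{jk}$ in place of $-b^{-2}J^k$. Hence $\mathcal G=W-\Gamma$ satisfies $(\mathcal G^k)'=-2N\mathcal M^k$.

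Next introduce $X_{kij}=\frac12\mathring\nabla_kh_{ij}-h_{k(i}W_{j)}$ as an unknown, evolved by the time derivative of this definition. Use it to eliminate $\mathring\nabla h$ everywhere, including in (11). We treat $A_{ij}$ as a general symmetric tensor and insert its trace-free part on all right-hand sides except in the term linear in $A$ in (9). The principal part is

$$A_{ij}'=N\big[h^{kl}\mathring\nabla_kX_{lij}\big]^{\rm TF}+\dots,\qquad X_{kij}'=N\big[\mathring\nabla_kA_{ij}\big]^{\rm TF}+\dots,$$

which is symmetric for the norm $|A|^2+|X|^2$.

Write the rest-frame density of the fluid as $me^{4\chi}$ and its velocity as $u^\mu$. Equations (10) are equivalent to

$$3u^\mu\partial_\mu\chi+\bar\nabla_\mu u^\mu=0,\qquad u^\nu\bar\nabla_\nu u^\mu+(\bar g^{\mu\nu}+u^\mu u^\nu)\partial_\nu\chi=0 .$$

Contracting the second with $\partial u_\mu/\partial u^i$ gives a symmetric hyperbolic system for $(\chi,u^i)$. In the frame normal to the slices, its lower-order terms involve $A$, $\varphi$, $DN$ and $\Gamma^k_{ij}$, but not $N'$.

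Finally, put $z=e+3K-m/b^2$, so that $z'=-2\Theta(P-m/b^2)$. We collect the unknowns in

$$\Psi=(h-\mathring h,\,W,\,X,\,A,\,\chi,\,u^i,\,z).$$

**The lapse.** At $\Psi=0$ the operator in (11) is $-\mathring\Delta-3K+2m/b^2$. By (14) it is invertible on functions of zero mean, uniformly in $b\ge b_-$. For small $\|\Psi\|$, therefore, (11) and $\langle N\rangle=1$ determine $(N,P)\in H^{s+2}\times\mathbb R$ as a smooth function of $(\Psi,b^{-2})$.

The pair $(N-1,P-m/b^2)$ solves the same linear problem with source $-|A|^2-b^{-2}(\varepsilon-m)$. Hence

$$\|N-1\|_{H^{s+2}}+|P-m/b^2|\le C\left(\|A\|^2+b^{-2}\|\Psi\|\right).\tag{16}$$

In particular $N>0$, and $D_iD_jN$ is a lower-order term. Subtracting the equations for two values of $\Psi$ shows that $\Psi\mapsto N$ is also Lipschitz from $L^2$ to $H^2$.

Every occurrence of $\Theta$ in the equations for $\Psi$, apart from $-2\Theta A$, is multiplied by $N-1$, $DN$ or $P-m/b^2$. The reduced system thus has the form

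$$\Psi'=B^k\mathring\nabla_k\Psi-2\Theta\,\Pi\Psi+F+\Theta\,\Phi,\tag{17}$$

$$\|F\|\le C(\|\Psi\|+r),\qquad\|\Phi\|\le C\left(\|A\|^2+b^{-2}\|\Psi\|\right),$$

where $\Pi$ projects on $A$. It has a positive block-diagonal symmetrizer $B^0$ depending only on $h$, $\chi$ and $u^i$.

We now use the standard theorem for quasilinear symmetric hyperbolic systems [21]. It allows nonlocal coefficients and sources that are Lipschitz in $H^s$ and, on $H^s$-bounded sets, in $L^2$. It gives a unique local solution of (17) and (12) in $C^0(H^s)$, depending continuously on the data. The solution continues as long as $\|\Psi\|$ stays in a fixed small ball, $b$ and $y$ stay bounded, and $Z$ stays away from zero.

**Propagation of the constraints.** The trace of $A$ and the error in the definition of $X$ obey linear homogeneous ordinary differential equations, so they remain zero. Equations (8) and (12) preserve $\mathrm{Vol}(h)$ and the last constraint in (13). For the other constraints we use

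$$R'=-2NA^{ij}R_{ij}-2\varphi R+2D^iD^j(NA_{ij})-4\Delta\varphi,$$

$$(D_jA^j{}_i)'=D_j(A^j{}_i)'+3A^j{}_iD_j\varphi-A^{jk}D_i(NA_{jk}),$$

$$D^j[D_iD_jN-NR_{ij}]^{\rm TF}=\tfrac23D_i\Delta N+\tfrac13RD_iN-\tfrac16ND_iR .$$

Insert (9), with $R_{ij}$ replaced by $R_{ij}+D_{(i}\mathcal G_{j)}$, together with (10) and (12). Eliminating $\Delta N$ by (11) gives

$$\mathcal C'=-2\varphi\,\mathcal C-2N^{-1}D^i(N^2\mathcal M_i)-2NA^{ij}D_i\mathcal G_j,$$

$$\mathcal M_i'=-(2\Theta+3\varphi)\mathcal M_i+\tfrac16ND_i\mathcal C-\tfrac13\mathcal C D_iN-D^j\big(N[D_{(i}\mathcal G_{j)}]^{\rm TF}\big).$$

Set $\mathcal B=\mathcal C-D^i\mathcal G_i$ and $\mathcal Y_{ji}=\frac12D_j\mathcal G_i-\frac16h_{ij}\mathcal B$. Modulo terms linear in the undifferentiated $(\mathcal G,\mathcal B,\mathcal M,\mathcal Y)$,

$$\mathcal G'\simeq0,\qquad\mathcal B'\simeq0,\qquad\mathcal M_i'\simeq-ND^j\mathcal Y_{ji},\qquad\mathcal Y_{ji}'\simeq-ND_j\mathcal M_i .$$

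This system is symmetric, linear and homogeneous. Gronwall's inequality for its $L^2$ norm shows that these quantities vanish if they do so initially. Data satisfying (13), with $W=\Gamma$, therefore evolve into solutions of the theory (3).

## IV. Bouncing and emergent cosmologies without symmetry

### A. Which topologies can bounce

The Yamabe invariant is

$$Y(\Sigma)=\sup_h\,\inf_{\psi>0}\ \frac{\int(8|D\psi|^2+R\psi^2)}{(\int\psi^6)^{1/3}} .$$

Suppose $Y(\Sigma)\le0$, and define $K_\Sigma=Y(\Sigma)/(6v^{2/3})$.

At a turning point $y=0$, so the constraints (13) imply

$$R\ge-2e=2(\Lambda_0a^2+\lambda)\equiv R_- .$$

The constant $R_-$ cannot be positive, since that would make $Y(\Sigma)$ positive. Hölder's inequality then bounds the Yamabe quotient below by $R_-v^{2/3}$. Thus $6K_\Sigma\ge R_-$, and $a>\ell$ gives the following.

**Theorem 1.** *If $Y(\Sigma)\le0$ and some solution, however inhomogeneous, has a turning point with $a>\ell$, then*

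$$\lambda-3K_\Sigma<-\Lambda_0\ell^2 .\tag{18}$$

It is known that $Y=0$ for flat manifolds [22]. For hyperbolic manifolds, Perelman's work gives $Y=-6\,\mathrm{Vol}^{2/3}$, with the volume taken at curvature $-1$ [23]. In both cases $K_\Sigma=K$, and for $\xi=1$ the bound (18) is exactly (1).

### B. Global evolution through the bounce

Take $\mathring h$ and $m$ as in Sect. III C. The *reference data* $\Psi=0$, $y=0$, $b=b_*$ satisfy (13) when

$$\Lambda_0b_*^4-Qb_*^2+m=0,\qquad Q\equiv3K-\lambda+\Lambda_0\ell^2 .\tag{19}$$

We assume that $b_*^2$ is the larger of two distinct roots and that $b_*^2>2\ell^2$. The product of the roots is $m/\Lambda_0$, so $\Lambda_0b_*^4>m$. We consider two cases.

**(i)** The metric $\mathring h$ has constant sectional curvature, so $r=0$. The reference data generate the bounces of [11] with $a>\ell$.

**(ii)** The metric $\mathring h$ is any metric as in Sect. III C, $\lambda_*<-G_0\Lambda_0/g_*$, and $\xi$ is large. Then $b_*^2=\xi^2(G_0/g_*-\lambda_*/\Lambda_0)+O(1)$, so the assumptions on $b_*$ hold automatically.

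There are many constrained data near the reference data. Choose any smooth $h$ of volume $v$ near $\mathring h$, any small smooth trace-free $A$, and any $(b,y)$ near $(b_*,0)$. Then (13) determines $e$, $\varepsilon$ and $J$ algebraically, and the map $(\chi,u^i)\mapsto(\varepsilon,J_i)$ is locally invertible.

We first evolve nearby data with $y(0)=0$ and $b(0)=b_0$ to the future. Consider the maximal interval on which $\|\Psi\|\le\delta$, for a small $\delta$.

**The volume.** By (16), $P\le m/b^2+C\delta$. There is therefore a $\kappa>0$ such that

$$\kappa b^2\le\Lambda_0b^2-P\le\Lambda_0b^2\qquad\text{for } b\ge b_0 .$$

In case (i) this follows from $\Lambda_0b_*^4>m$, for small $\delta$. In case (ii) we fix $b_-=1$ and $\delta$ independently of $\xi$, and take $\kappa=\Lambda_0/2$ for large $\xi$.

By (12), $y'>0$, so $\Theta>0$ for $\tau>0$. Since $(y^2)'=2\Theta(\Lambda_0b^2-P)$ and $(b^2)'=2\Theta b^2$,

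$$\kappa(b^2-b_0^2)\le y^2\le\Lambda_0(b^2-b_0^2).\tag{20}$$

Using $\Theta\ge y/\sqrt3$, the elapsed conformal time is at most

$$T=\int_{b_0}^\infty\frac{\sqrt3\,db}{b\sqrt{\kappa(b^2-b_0^2)}}=\frac{\pi\sqrt3}{2b_0\sqrt\kappa}.\tag{21}$$

**The inhomogeneities.** The coefficient $\Theta$ in (17) diverges as $b\to\infty$, so continuous dependence on the data is not enough. Define

$$\mathcal E=\sum_{n\le s}\int\mathring\nabla^n\Psi\cdot B^0\,\mathring\nabla^n\Psi ,$$

which is uniformly equivalent to $\|\Psi\|^2$. The equations for $h$, $\chi$ and $u^i$ contain neither $r$ nor the damping term, so $|(B^0)'|\le C(\|\Psi\|+\Theta\|\Phi\|)$.

Differentiate (17), integrate the symmetric principal part by parts, and apply the usual Sobolev commutator estimates. For some $c>0$,

$$\mathcal E'\le C\mathcal E+Cr\mathcal E^{1/2}-c\,\Theta\|A\|^2+C\,\Theta\,\mathcal E^{1/2}\left(\|A\|^2+b^{-2}\mathcal E^{1/2}\right).$$

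The term $\Theta\,\mathcal E^{1/2}\|A\|^2$ is absorbed by the damping when $\delta$ is small. This is where it matters that (16) is quadratic in $A$. The remaining singular coefficient is integrable, because $\int\Theta b^{-2}d\tau\le1/(2b_0^2)$. Gronwall's inequality gives

$$\|\Psi(\tau)\|\le C\exp\!\big[C(T+b_0^{-2})\big]\,\big(\|\Psi(0)\|+rT\big).\tag{22}$$

In case (i), $r=0$. In case (ii), $T=O(1/\xi)$ while $C$ and $r$ do not depend on $\xi$. In both cases the right-hand side is below $\delta/2$ for data close enough to the reference data, so $\|\Psi\|$ never reaches $\delta$.

Since $Z\ge Z(b_0)>0$ and (20) bounds $y$ in terms of $b$, the solution continues until $b\to\infty$. This happens at some $\tau_+\le T$.

**Completeness.** The second fundamental form of the slices in the physical metric is

$$\mathcal K^i{}_j=\frac1a\left[A^i{}_j+\Theta\Big(1+\frac{\ell^2}{a^2N}\Big)\delta^i_j\right].$$

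Let $\mathsf E$ be the energy of a future-directed causal geodesic relative to the slices. The trace term of $\mathcal K$ is non-negative and can only lower $\mathsf E$. The geodesic equation thus gives $(\ln\mathsf E)'\le N|A|+|DN|$, and $\mathsf E$ is bounded on $[0,\tau_+)$.

By (20), $\Theta\le\text{const}\cdot b$, and also $a\ge b/\sqrt2$. The affine length is therefore

$$\int\frac{aN}{\mathsf E}\,d\tau\ge\text{const}\int_{b_0}^\infty\frac{db}{b}=\infty .$$

Equations (12) and (17), with the smooth dependence of $N$ on $(\Psi,b^{-2})$, give $A',N'=O(b)$ and $\Theta'=O(b^2)$. Hence $\mathcal K$, $a^{-1}D\mathcal K$ and $a^{-1}\mathcal K'$ are bounded, as are $a^{-2}R_{ij}$ and $a^{-2}D_iD_jN$. By the Gauss, Codazzi and Ricci equations, the Riemann tensor of $g$ is bounded in orthonormal frames adapted to the slices.

The equations are invariant under time reversal, so the same conclusions hold in the past. Finally, $y'>0$ at the reference data. All sufficiently close data with $y\neq0$ therefore reach $y=0$ after a short time, forward or backward, and are covered by the argument. We have proved our main result.

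**Theorem 2.** *In case (i), and in case (ii) for all sufficiently large $\xi$, the reference data have an open neighborhood in the constraint surface, with $h\in H^{s+1}$ and $A,\chi,u^i\in H^s$, in which every solution has the following properties.*

1. *The volume has exactly one turning point, a minimum, and tends to infinity in both time directions.*
2. *The deviation $\|\Psi\|$ is bounded for all time by (22).*
3. *The physical metric has bounded curvature and is timelike and null geodesically complete to the past and to the future.*

When $\lambda\le-\Lambda_0\ell^2$, these solutions lie in the region (6). Indeed (20) gives $y^2<\Lambda_0(a^2-\ell^2)$, and so

$$\tfrac13Z_b\theta^2=\frac{4\ell^4y^2}{a^2(a^2-\ell^2)b^3}<\frac{4\Lambda_0\ell^2}{b^3}\le U_b .$$

This covers case (ii) and all of case (i) with $K\le0$. For these solutions the CMC condition is imposed by the theory and excludes no nearby data.

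Theorems 1 and 2 match. On a flat or hyperbolic manifold, (18) reads $Q>2\Lambda_0\ell^2$, and then (19) has an admissible root for small $m$. Moreover, every closed three-manifold carries a metric of constant negative scalar curvature [24], which can serve as $\mathring h$ in case (ii).

**Corollary.** *On a flat or hyperbolic manifold, for any $\xi$, a bounce with $a>\ell$ exists if and only if (18) holds, and then an open set of complete bounces exists. If $\lambda_*<-G_0\Lambda_0/g_*$, every closed three-manifold carries an open set of complete bounces for all sufficiently large $\xi$. If $\lambda_*\ge-G_0\Lambda_0/g_*$, no manifold with $Y(\Sigma)\le0$ has a bounce with $a>\ell$, for any $\xi$.*

When $Y(\Sigma)<0$, some lower bound on the cutoff mode is unavoidable, since (18) can be written as

$$(6\pi^2j)^{2/3}\left(-\lambda_*-G_0\Lambda_0/g_*\right)>\tfrac12|Y(\Sigma)| .$$

### C. The emergent universe

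Let $\mathring h$ have constant sectional curvature. The static state from which the emergent solution departs is the double root of (19), with $b_*^2=Q/(2\Lambda_0)$ and $2m/b_*^2=Q$. It lies in $a>\ell$ exactly when $\lambda-3K<-3\Lambda_0\ell^2$.

Consider a density perturbation with Laplace eigenvalue $\nu>\max(0,3K)$. At $\Theta=0$, the linearizations of (10) and (11) are

$$\delta\varepsilon''=-\frac\nu3\,(\delta\varepsilon+4m\,\delta N),\qquad(\nu-3K+Q)\,\delta N=-b_*^{-2}\,\delta\varepsilon .$$

The constraints (13) fix the accompanying scalar metric perturbation, up to a spatial diffeomorphism. Eliminating $\delta N$ gives

$$\delta\varepsilon''+\frac\nu3\,\frac{\nu-3K-Q}{\nu-3K+Q}\,\delta\varepsilon=0 .$$

Under (14), all inhomogeneous density modes therefore oscillate if and only if

$$\nu_1>6K-\lambda+\Lambda_0\ell^2 .\tag{23}$$

If the inequality is reversed, the lowest mode grows exponentially.

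Without running and for $K=1$, the threshold is $\nu>6$, in agreement with the known result for the Einstein static universe [25]. On a flat torus with the cutoff at the lowest eigenvalue, $\xi^2=\nu_1$, condition (23) becomes $G_0\Lambda_0/g_*-\lambda_*<1$. For $\lambda_*<0$ it always fails at large $\xi$, which is the regime where bounces exist on every topology.

## V. Conclusions

A cutoff tied to the spatial volume extends the RG-improved cosmology of [11] to a field theory with spatial diffeomorphism invariance and no additional local degree of freedom. Its radiation bounces are stable at the fully nonlinear level and for all time. A single inequality on the fixed point decides whether complete bounces occur on all closed three-manifolds. The emergent universe is more fragile, since its density modes are stable only under (23).

These results have limits. The action (3) is one extension of the minisuperspace model, with a preferred foliation and an elliptic lapse, and we have not derived it from the flow equation. We treated radiation in the domain $a>\ell$. The round sphere is excluded from case (i), because its lapse operator degenerates as $b\to\infty$, although $S^3$ with other metrics is covered by case (ii). Finally, as in [11], the bounces have $\Lambda_0b^4>m$ throughout, so a subsequent hot radiation era requires further physics.
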